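# A Hopf–Cole proof of global existence for a Paveri-Fontana type traffic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Yun proved that the kinetic traffic equation $\partial_tf+v\partial_xf+\partial_v((u-v)f)=\rho(u-v)f$ has global bounded weak solutions. We give a short, self-contained proof. Multiplying $f$ by the exponential of the mass to the left of $x$ removes the quadratic term exactly. The remaining equation is solved by a time delay and one passage to the limit. We also obtain an explicit $L^\infty$ bound and an energy identity.

## 1. The theorem and previous work

Let $f(t,x,v)\ge0$ be the density of vehicles with position $x\in\mathbb R$ and velocity $v\ge0$, extended by zero to $v<0$. Write
$$
\rho_f=\int f\,dv,\qquad j_f=\int vf\,dv,\qquad u_f=\frac{j_f}{\rho_f},\qquad M_f(t,x)=\int_{-\infty}^x\rho_f(t,y)\,dy,
$$
with $u_f=0$ where $\rho_f=0$. For $\kappa\in\{0,1\}$ consider
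$$
\partial_tf+v\partial_xf+\partial_v\big((u_f-v)f\big)=\kappa\,\rho_f(u_f-v)f. \tag{$E_\kappa$}
$$
Equation $(E_1)$ is the traffic model of Choi and Yun [CY], and $(E_0)$ is the local alignment equation.

Put $L_w=\partial_t+v\partial_x+(w-v)\partial_v$. A *solution* of $(E_\kappa)$ with datum $f_0$ is a function $f\ge0$ that vanishes for $v<0$, is bounded and compactly supported on each bounded time interval, and satisfies
$$
\int f_0\,\phi(0)\,dx\,dv+\int_0^\infty\!\!\int f\,\big(L_{u_f}\phi+\kappa\rho_f(u_f-v)\phi\big)\,dx\,dv\,dt=0 \tag{1}
$$
for all $\phi\in C_c^\infty(\mathbb R^3)$.

By cut-off and mollification, (1) then holds for all locally Lipschitz $\phi$ that vanish for large $t$. The test functions need not vanish at $v=0$. So a solution of $(E_1)$ is a weak solution in the sense of [CY, Definition 1.1] on every interval $[0,T]$. Testing with $\eta(t)\phi$ also shows that, for any locally Lipschitz $\phi$ and almost every $t$,
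$$
\int f(t)\phi(t)=\int f_0\,\phi(0)+\int_0^t\!\!\int f\,\big(L_{u_f}\phi+\kappa\rho_f(u_f-v)\phi\big). \tag{2}
$$

**Theorem 1.** *Let $0\le f_0\in L^\infty$ be supported in $[-R,R]\times[a,b]$, where $0\le a<b$, and let $m=\|f_0\|_{L^1}$. Then $(E_1)$ has a solution $f$ with datum $f_0$ and the following properties.*

*(i) $f(t)$ is supported in $[-R,R+bt]\times[a,b]$.*

*(ii) $\|f(t)\|_\infty\le e^{m+t}\|f_0\|_\infty$. More generally, if $\omega$ is nondecreasing and $f_0(x,v)\le\omega(v)$ a.e., then $f(t,x,v)\le e^{m+t}\omega(e^tv)$ a.e.*

*(iii) For almost every $t$,*
$$
\frac12\int v^2f(t)+\int_0^t\!\!\int\Big(1+\frac{\rho_f\,(u_f+v)}2\Big)(u_f-v)^2f=\frac12\int v^2f_0 .
$$

*(iv) $f$ has zero trace at $v=0$: for every $T$, $\ \delta^{-1}\int_0^\delta f\,dv\to0$ in $L^1((0,T)\times\mathbb R)$ as $\delta\to0$.*

This contains the main theorem of [CY], their Theorem 1.1. For bounded, compactly supported data with $f_0|_{v=0}=0$, that theorem gives a compactly supported weak solution on $[0,T]$ satisfying $f|_{v=0}=0$, $\|f\|_\infty\le C\|f_0\|_\infty$, and the energy inequality. The inequality is (iii) with the nonnegative term containing $\rho_f$ dropped. The constant $C$ in [CY] depends on the datum, as ours does. Appendix A shows that the factor $e^m$ cannot be lowered.

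For $L^\infty$ functions the condition at $v=0$ needs an interpretation, and Theorem 1 covers each natural one. If $f_0$ vanishes near $v=0$, then so does $f$, by (i). If $f_0\to0$ uniformly as $v\to0$, then so does $f$, by (ii). By (iv), the trace of $f$ vanishes with no assumption on $f_0$ at $v=0$.

### Previous work

The only earlier proof I know is that of [CY]. All section and theorem numbers refer to its arXiv version. That proof has four stages:

1. It smooths the datum and the mean velocity, and truncates the interaction term.
2. It solves the regularized equation by an iteration, which needs support estimates, $W^{1,p}$ estimates and a Cauchy estimate.
3. It derives uniform energy and momentum-dissipation estimates, using a lemma of [KMT1]. These feed an $L^p$ estimate in which $p\to\infty$.
4. It passes to the limit in both nonlinear terms, using a quoted averaging lemma.

In stage 3 ([CY, §3.3.3]), a bound containing $\|f_\varepsilon\|_{L^\infty}^{p-1/2}$ is used with $\|f_\varepsilon\|_{L^p}^{p-1/2}$ in its place, uniformly in $p$. I do not see how to justify that step, and nothing like it is needed here.

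Weak solutions of kinetic equations with local alignment were constructed by Karper, Mellet and Trivisa [KMT1, KMT2]. Shvydkoy [S] treats rough nonlocal alignment kernels. These models do not contain the traffic interaction term.

### What is new

The main point is that $(E_1)$ and $(E_0)$ are the same equation in different unknowns:
$$
g=e^{M_f}f,\qquad f=\frac{g}{1+M_g}.
$$
The interaction term is therefore never truncated, estimated or passed to a limit. Stage 3 is replaced by the inequality $f\le g$. A time delay makes the approximate solutions explicit, which removes the smoothing of the datum and the derivative and Cauchy estimates. The only tools are smooth ODE flows, weak compactness, and the theorems of Plancherel and Rellich.

The substitution is modelled on that of Hopf and Cole [Ho, C]. Logarithmic linearizations of two-velocity systems go back to Hasimoto [Ha] and Ruijgrok and Wu [RW], but I know of no earlier use for $(E_1)$. The delay is Tonelli's classical device for ODEs. The regularized quotient in (4) is adapted from [KMT1, CY]. Lemma 3 is a standard averaging lemma [GLPS, DL], and its short proof is included.

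Sections 2–4 contain the entire proof. The appendices are not used in it. Appendix B concerns the separate hydrodynamic limit stated as Theorem 1.2 in the arXiv version of [CY], and shows that this statement is false.

## 2. Removing the interaction term

**Lemma 2.** *Let $g_0=e^{M_{f_0}}f_0$. If $g$ solves $(E_0)$ with datum $g_0$, then $f=g/(1+M_g)$ solves $(E_1)$ with datum $f_0$. Conversely, if $f$ solves $(E_1)$ with datum $f_0$, then $g=e^{M_f}f$ solves $(E_0)$ with datum $g_0$.*

*Proof.* First let $f$ solve either equation. Take $\phi=\int_x^\infty\zeta(y)\,dy$ in (2), with $\zeta\in C_c(\mathbb R)$ arbitrary. Since $\int(u_f-v)f\,dv=0$, we get
$$
M_f(t,x)=M_{f_0}(x)-\int_0^tj_f(s,x)\,ds\quad\text{a.e.}
$$
Thus $M_f$ has bounded derivatives $\partial_xM_f=\rho_f$ and $\partial_tM_f=-j_f$. It is therefore Lipschitz on bounded time intervals, has initial value $M_{f_0}$, and satisfies
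$$
(\partial_t+v\partial_x)M_f=-\rho_f(u_f-v). \tag{3}
$$

Now let $g$ solve $(E_0)$, and put $N=1+M_g\ge1$ and $f=g/N$. Since $N$ does not depend on $v$, we have $u_f=u_g=:u$ and $\rho_f=\rho_g/N$. Since $\rho_{g_0}=\partial_xe^{M_{f_0}}$, we have $N(0)=e^{M_{f_0}}$, so $g_0/N(0)=f_0$. By (3) applied to $g$,
$$
g\,L_u(\phi/N)=f\,\big(L_u\phi+\rho_f(u-v)\phi\big).
$$
Hence (1) for $g$ with test function $\phi/N$ is exactly (1) for $f$ with test function $\phi$.

For the converse, test $(E_1)$ with $e^{M_f}\phi$. By (3), the integrand becomes $e^{M_f}f\,L_{u_f}\phi$. ∎

## 3. Solving the alignment equation

**Lemma 3.** *Let $G,A,B\in L^2(\mathbb R^3)$ vanish for $|v|>b$ and satisfy $\partial_tG+v\partial_xG=A+\partial_vB$ in distributions. Then, for $\psi(v)=1$ and $\psi(v)=v$,*
$$
\Big\|\int\psi\,G\,dv\Big\|_{H^{1/4}(\mathbb R^2)}\le C_b\big(\|G\|_2+\|A\|_2+\|B\|_2\big).
$$

*Proof.* Take the Fourier transform in $(t,x)$, with dual variable $k=(\tau,\xi)$. For $|k|\le1$, Cauchy–Schwarz in $v$ suffices. For $|k|>1$, put $\lambda=|k|^{1/2}$ and $z=\lambda+i(\tau+v\xi)$. For almost every $k$,
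$$
z\hat G=\lambda\hat G+\hat A+\partial_v\hat B
$$
as distributions in $v$. Test this with $\psi/z$. Since $|\partial_vz|\le\lambda^2\le\lambda|z|$, we have $|\partial_v(\psi/z)|\le C\lambda/|z|$ on $[-b,b]$. Therefore
$$
\Big|\int\psi\hat G\,dv\Big|^2\le C\int_{-b}^b\frac{\lambda^2}{|z|^2}\,dv\ \int\big(|\hat G|^2+|\hat A|^2+|\hat B|^2\big)\,dv .
$$
The first integral on the right is at most $C/\lambda$. Indeed, if $|\tau|\le2b|\xi|$, then $|\xi|\ge c\lambda^2$ and the integral over all of $\mathbb R$ equals $\pi\lambda/|\xi|$. Otherwise $|z|\ge|\tau|/2\ge c\lambda^2$ on $[-b,b]$. Multiply by $\lambda$ and integrate in $k$. ∎

**Lemma 4.** *Let $f_0$ be as in Theorem 1. Then $(E_0)$ has a solution $g$ with datum $g_0=e^{M_{f_0}}f_0$ that satisfies the bounds (i) and (ii), with $g$ in place of $f$.*

*Proof.* **Construction.** Fix $0\le K\in C_c^\infty((1,2)\times\mathbb R)$ with integral $1$, and let $K_h(t,x)=h^{-2}K(t/h,x/h)$ for $h>0$. We define $g_h$, with moments $\rho_h$ and $j_h$, by $g_h=0$ for $t<0$ and, for $t\ge0$,
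$$
g_h\big(t,\Phi_t(x,v)\big)=e^tg_0(x,v),\qquad w_h=\frac{K_h*j_h+ha}{K_h*\rho_h+h}. \tag{4}
$$
Here $*$ is convolution in $(t,x)$, and $\Phi_t=(X,V)$ is the flow of
$$
\dot X=V,\qquad \dot V=w_h(t,X)-V .
$$

This definition is not circular, because $K_h$ looks back in time by at least $h$. Suppose $g_h$ is known for $t<nh$, is bounded, and has velocities in $[a,b]$. Then $w_h$ is known and smooth for $t\le(n+1)h$. It takes values in $[a,b]$, because $a\rho_h\le j_h\le b\rho_h$. So the diffeomorphisms $\Phi_t$, and with them $g_h$, are defined up to time $(n+1)h$. The velocities remain in $[a,b]$, because
$$
V(t)=e^{-t}v+\int_0^te^{s-t}w_h(s,X(s))\,ds
$$
is a convex combination of points of $[a,b]$.

The same formula gives $v\le e^tV(t)$. Since $g_0\le e^mf_0$, it follows from (4) that $g_h$ satisfies (i) and (ii).

The Jacobian of $\Phi_t$ is $e^{-t}$, so $g_h(t)$ is the push-forward of $g_0$ by $\Phi_t$. Integrating $\frac d{dt}\phi(t,\Phi_t)=(L_{w_h}\phi)(t,\Phi_t)$ against $g_0$ gives
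$$
\int g_0\,\phi(0)+\int_0^\infty\!\!\int g_h\,L_{w_h}\phi=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^3). \tag{5}
$$

**The limit.** Along a sequence $h\to0$, we have $g_h\to g$ weakly-$*$ in $L^\infty$ on bounded time intervals. The limit is nonnegative and inherits (i) and (ii).

For $\eta\in C_c^\infty(0,\infty)$, apply Lemma 3 with
$$
G=\eta g_h,\qquad A=\eta'g_h,\qquad B=\eta\,(v-w_h)g_h .
$$
By Rellich's theorem and the uniform bounds, $\rho_h\to\rho_g$ and $j_h\to j_g$ in $L^1((0,T)\times\mathbb R)$ for every $T$. Since $K_h$ is an approximate identity, $K_h*\rho_h$ and $K_h*j_h$ have the same $L^1$ limits. Along a subsequence, therefore, $w_h\to u_g$ a.e. on $\{\rho_g>0\}$. Both $w_h$ and $u_g$ lie in $[0,b]$, so by dominated convergence
$$
\int_0^T\!\!\int|w_h-u_g|\,g_h\,dx\,dv\,dt\le\int_0^T\!\!\int\big(b\,|\rho_h-\rho_g|+|w_h-u_g|\,\rho_g\big)\,dx\,dt\longrightarrow0 .
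$$
We may thus replace $w_h$ by $u_g$ in (5) with an error tending to zero. Weak-$*$ convergence then gives (1) for $g$, with $\kappa=0$. ∎

## 4. Proof of Theorem 1

Take $g$ from Lemma 4. By Lemma 2, $f=g/(1+M_g)$ solves $(E_1)$ with datum $f_0$. Since $0\le f\le g$, it satisfies (i) and (ii).

For (iii), write $u=u_f$ and take $\phi=v^2/2$ in (2). Since $\int(u-v)f\,dv=0$,
$$
\int v(u-v)f\,dv=-\int(u-v)^2f\,dv,\qquad \int v^2(u-v)f\,dv=-\int(u+v)(u-v)^2f\,dv .
$$
This gives the energy identity.

For (iv), put $f^\delta=\delta^{-1}\int_0^\delta f\,dv$ and take $\phi=(1-v/\delta)_+$ in (2). One term is $-\int_0^t\int uf^\delta\,dx\,ds$. All the others are $O(\delta)$, because $f$ is bounded and compactly supported. Also, $u$ vanishes only where $\rho_f$ does. Hence, for every $\sigma>0$,
$$
\int_0^T\!\!\int f^\delta\,dx\,dt\le C_T\,\frac{\delta}{\sigma}+C_T\,\big|\{(t,x):0<t<T,\ 0<u<\sigma\}\big| .
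$$
Let $\delta\to0$ and then $\sigma\to0$. ∎

## Appendix A. The factor $e^m$ is optimal

In the appendices we use the representatives of solutions that are weakly continuous in time, so that (2) holds for every $t$.

**Proposition 5.** *Fix $m,T>0$. Suppose every bounded datum $f_0\ge0$ of mass $m$ supported in $[0,1]\times[1,2]$ has a solution of $(E_1)$ with $f\le C\|f_0\|_\infty$ on $[0,T]$. Then $C\ge e^m$.*

*Proof.* Let $F_0=m\mathbf 1_{[0,1]\times[1,2]}$. For $n\ge1$, let $f_n$ be such a solution with datum $nF_0(nx,v)$, and put
$$
F_n(t,x,v)=n^{-1}f_n(t/n,x/n,v),\qquad G_n=e^{M_{F_n}}F_n .
$$
Then $G_n\le Cm(1+M_{G_n})$ for $t\le nT$. By Lemma 2,
$$
\partial_tG_n+v\partial_xG_n=n^{-1}\partial_v\big((v-u_{G_n})G_n\big),\qquad G_n(0)=G_0:=e^{mx}F_0 .
$$
This equation conserves momentum, so $\int|v-u_{G_n}|G_n\le2\int vG_0$. Testing with $\zeta(x-vt,v)$, for bounded Lipschitz $\zeta$, shows that $G_n(t)$ converges narrowly to $G(t)=G_0(x-vt,v)$. Hence $M_{G_n}(t)\to M_G(t)$ uniformly in $x$, and $G\le Cm(1+M_G)$ for every $t$.

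Near the corner $(x,v)=(1+t,1)$ of its support, $G(t)$ takes values arbitrarily close to $me^m$. On the other hand $M_G(t,1+t)\le e^m/t$, since only velocities in $[1,1+1/t]$ contribute. Thus $e^m\le C(1+e^m/t)$. Let $t\to\infty$. ∎

## Appendix B. The hydrodynamic limit

Theorem 1.2 of the arXiv version of [CY] concerns the rescaled equation
$$
\partial_tf^\varepsilon+v\partial_xf^\varepsilon=\varepsilon^{-1}\partial_v\big((v-u_{f^\varepsilon})f^\varepsilon\big)+\varepsilon^{-1}\rho_{f^\varepsilon}(u_{f^\varepsilon}-v)f^\varepsilon \tag{6}
$$
and a strong solution $(\bar\rho,\bar u)$ of the pressureless Euler equations. (I have not examined the text of the journal version.) With $W_1$ the Wasserstein distance, it assumes
$$
\begin{gathered}
\int\rho_{f_0^\varepsilon}(u_{f_0^\varepsilon}-\bar u_0)^2=O(\varepsilon),\qquad \int v^2f_0^\varepsilon-\int\bar\rho_0\bar u_0^2=O(\varepsilon),\\
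W_1(\rho_{f_0^\varepsilon},\bar\rho_0)=O(\sqrt\varepsilon).
\end{gathered}\tag{7}
$$
Its conclusions include $\sup_tW_1(\rho_{f^\varepsilon}(t),\bar\rho(t))=O(\sqrt\varepsilon)$. The estimate of the term $J_4^\varepsilon$ in its proof omits the momentum loss $\varepsilon^{-1}\rho_{f^\varepsilon}\int(v-u_{f^\varepsilon})^2f^\varepsilon\,dv$. That loss matters, because a slow platoon of mass $\varepsilon$ can hold up the traffic behind it.

**Proposition 6.** *There are a smooth pressureless Euler solution on $[0,1]$, with $\bar\rho>0$ and with $\bar\rho,\bar u$ in every $H^s$, and solutions of (6) satisfying (7), such that $\int_{3/2}^2\rho_{f^\varepsilon}(1,x)\,dx\to0$. In particular, $W_1(\rho_{f^\varepsilon}(1),\bar\rho(1))$ does not tend to $0$.*

*Proof.* **Data.** Let $\bar\rho_0$ be the standard Gaussian density. Choose $0\le\bar u_0\in C_c^\infty(\mathbb R)$, nondecreasing on $(-\infty,4]$, with $\bar u_0(0)=2$, $\bar u_0'(0)>0$, and $\bar u_0'>-1$ everywhere. For $0\le t\le1$ the map $x\mapsto x+t\bar u_0(x)$ is a diffeomorphism, so the Euler solution has the stated properties. Put
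$$
f_0^\varepsilon=\mathbf 1_{[-\varepsilon,0]\times[1/2,\,3/2]}+c_\varepsilon\,\bar\rho_0(x)\,\mathbf 1_{\{\varepsilon<|x|<1/\varepsilon\}}\;\varepsilon^{-2}\,\mathbf 1_{[\varepsilon^2,\,2\varepsilon^2]}\big(v-\bar u_0(x)\big),
$$
where $c_\varepsilon=1+O(\varepsilon)$ makes the total mass $1$. The first term is the platoon.

The platoon and the cut-off change the density by $O(\varepsilon)$ in $L^1((1+|x|)\,dx)$. Outside the platoon, velocities differ from $\bar u_0$ by $O(\varepsilon^2)$. So all three quantities in (7) are $O(\varepsilon)$. Theorem 1, rescaled, gives a solution $f^\varepsilon$ of (6).

**A vacuum persists ahead of the platoon.** For small $\varepsilon$, the datum has velocities at most $2$ on $x\le0$. It vanishes on $0<x<\varepsilon$, and has velocities at least $2$ on $\varepsilon\le x\le4$. For $c\in\{0,\varepsilon\}$, let
$$
\phi_c=(4-x)_+\big[(x-2t-c)(2-v)\big]_+ .
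$$
Then $f_0^\varepsilon\phi_c(0)=0$, and $(\partial_t+v\partial_x)\phi_c\le0$ for $v\ge0$. Since $\partial_v\phi_c$ is nondecreasing in $v$, we also have $\int(u_{f^\varepsilon}-v)\,\partial_v\phi_c\,f^\varepsilon\,dv\le0$. The rescaled form of (2) therefore gives
$$
\int f^\varepsilon(t)\phi_c(t)\le C_\varepsilon\int_0^t\!\!\int f^\varepsilon\phi_c ,
$$
and $f^\varepsilon\phi_c=0$ by Grönwall's lemma.

In the strip $0<x-2t<\varepsilon$, $0\le t\le1$, we have $\phi_0+\phi_\varepsilon>0$ for $v\ne2$. Hence $f^\varepsilon=0$ there. Cutting off test functions inside this strip shows that $F=f^\varepsilon\mathbf 1_{\{x<2t\}}$ solves (6) on $[0,1]$. Its mass $\mu_\varepsilon$ is constant in time and tends to $1/2$. It is supported in $x\ge-1/\varepsilon$, since $\partial_tM_F\le0$.

**The platoon sets the speed.** By Lemma 2, rescaled, the function
$$
g=\varepsilon^{-1}e^{(M_F-\mu_\varepsilon)/\varepsilon}F
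$$
solves (6) without its last term. (Constant factors do not affect that equation.) So $g$ conserves momentum. Moreover,
$$
M_g=e^{(M_F-\mu_\varepsilon)/\varepsilon}-e^{-\mu_\varepsilon/\varepsilon}, \tag{8}
$$
so $g$ has total mass $1-o(1)$.

Initially the platoon has $g$-mass $1-e^{-1}$ and mean velocity $1$. The rest has $g$-mass at most $e^{-1}$ and velocities at most $2$. The momentum of $g$ is thus at most $1+e^{-1}$. Since $\int xg(0)\le0$, setting $q=M_g(1,3/2)$ gives
$$
1+e^{-1}\ \ge\ \int xg(1)\ \ge\ \tfrac32\big(1-o(1)-q\big)-q/\varepsilon .
$$
As $\frac12-e^{-1}>\frac1{10}$, we get $q\ge\varepsilon/10$ for small $\varepsilon$. By (8),
$$
\int_{3/2}^2\rho_{f^\varepsilon}(1,x)\,dx=\mu_\varepsilon-M_F(1,3/2)\le\varepsilon\log(10/\varepsilon)\longrightarrow0 .\qquad∎
$$

## References

[C] J. D. Cole, On a quasi-linear parabolic equation occurring in aerodynamics, *Quart. Appl. Math.* 9 (1951), 225–236.

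[CY] Y.-P. Choi and S.-B. Yun, Existence and hydrodynamic limit for a Paveri-Fontana type kinetic traffic model, arXiv:1911.05572; *SIAM J. Math. Anal.* 53 (2021), 2631–2659.

[DL] R. J. DiPerna and P.-L. Lions, Global weak solutions of Vlasov–Maxwell systems, *Comm. Pure Appl. Math.* 42 (1989), 729–757.

[GLPS] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988), 110–125.

[Ha] H. Hasimoto, Exact solution of a certain semi-linear system of partial differential equations related to a migrating predation problem, *Proc. Japan Acad.* 50 (1974), 623–627.

[Ho] E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, *Comm. Pure Appl. Math.* 3 (1950), 201–230.

[KMT1] T. K. Karper, A. Mellet and K. Trivisa, Existence of weak solutions to kinetic flocking models, *SIAM J. Math. Anal.* 45 (2013), 215–243.

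[KMT2] T. K. Karper, A. Mellet and K. Trivisa, On strong local alignment in the kinetic Cucker–Smale model, arXiv:1202.4344.

[RW] Th. W. Ruijgrok and T. T. Wu, A completely solvable model of the nonlinear Boltzmann equation, *Physica A* 113 (1982), 401–416.

[S] R. Shvydkoy, On kinetic alignment models with rough communication kernel, arXiv:2610.41047.
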